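\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{spike}{Spike lemma}
\newtheorem*{interp}{Interpolation lemma}
\newtheorem*{aver}{Averaging lemma}
\newtheorem*{cent}{Centering proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\dto}{\xrightarrow[n\to\infty]{\mathfrak d}}
\newcommand{\step}[1]{\par\smallskip\noindent\P#1\ \ }

\begin{document}

\title[Prescribed distributional limits]{A short construction of positive, ergodic stationary processes with prescribed distributional limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aaronson and Weiss proved that, over any aperiodic, ergodic, probability preserving transformation, every law on $(0,\infty)$ is the limit of the normalized ergodic sums of some positive function. We give a short proof in which the function is an explicit series and the normalization is always of order $n\log n$. We also recover their tail estimate and their distributionally stable transformations.
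\end{abstract}

\maketitle

\section*{\S0 Short introduction}

Rescaled sums of independent, identically distributed random variables can converge in law only to stable laws or constants. No such restriction survives when independence is replaced by ergodicity. Thouvenot and Weiss \cite{TW} obtained every law on $\R$ as a limit, and Aaronson and Weiss \cite{AW} obtained every law on $(0,\infty)$ from a \emph{positive} process, where there is no cancellation to exploit.

This note gives a short proof of the latter theorem, in the following form.

\begin{thmA}
Let $(\Omega,\mathcal F,P,T)$ be a non-atomic {\tt EPPT} and let $Y$ be a random variable with values in $\R_+$. There is a measurable $f:\Omega\to\N$ such that
\[
\frac{S_nf}{b(n)}\dto Y,\qquad\text{where }\ b(t):=t\log_2(1+t).
\tag{$\clubsuit$}
\]
\end{thmA}

In this statement and below,
\begin{itemize}
\item {\tt EPPT} stands for ergodic, probability preserving transformation;
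\item $\R_+:=(0,\infty)$, $\N:=\{1,2,\dots\}$ and $S_nf:=\sum_{i=0}^{n-1}f\circ T^i$;
\item $\xrightarrow{\mathfrak d}$ is strong distributional convergence, recalled in \S1.
\end{itemize}
The function $b:\R_+\to\R_+$ is increasing, convex and $1$-regularly varying, so Theorem A contains the main result of \cite{AW} (Theorem 2 there).

Writing $\Phi$ for the quantile function of $Y$, we shall take
\[
f=1+\Big\lfloor\sum_{j\ge1}\big(\Phi(U_j)\wedge\sqrt j\,\big)\,u_j\Big\rfloor .
\]
The function $u_j\ge0$ is cohomologous to $1$ and lives on a set of measure at most $2^{1-j}$. So at time $n$ only about $\log_2n$ of the $u_j$ are seen, each contributing about $n$. The $U_j$ are uniformly distributed and almost $T$-invariant, and they change very slowly with $j$. Thus $S_nf/b(n)$ is essentially an average of $\log_2n$ terms $\Phi(U_j)$, most of which nearly coincide, and each of which has the law of $Y$.

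\subsection*{Remarks}\

1) Non-atomicity is implicit in \cite{AW}, where the proof uses aperiodicity, and it is necessary. An {\tt EPPT} with an atom permutes finitely many atoms cyclically, so every $f$ is integrable and only constant limits occur.

2) The transformation need not be invertible and the space need not be standard. In contrast to \cite{AW}, the normalization does not depend on $Y$.

3) It is suggested in \cite[\S0, Remark 1]{AW} that every law on $\R$ should be a limit of \emph{centered} and scaled sums of a positive process. This is confirmed in \S4.

\section*{\S1 Longer introduction}

\subsection*{Strong distributional convergence}
Let $F_n$ be measurable real functions on a $\sigma$-finite measure space $(X,\mathcal B,m)$. The notation $F_n\xrightarrow{\mathfrak d}Y$ means that
\[
\int_X\psi(F_n)\,dQ\longrightarrow E(\psi(Y))
\]
for every bounded continuous $\psi$ and every probability $Q\ll m$. When $F_n$ and $Y$ are positive, test functions on $\R$ and on $\R_+$ give the same notion.

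\subsection*{Earlier constructions}
Functions with prescribed limit behavior over an arbitrary aperiodic system were built in \cite{BD}, \cite{V} and \cite{TW}, and summing a series whose terms act on different time scales is a standard device in the subject. Recently Ryzhikov \cite{R} used a series of almost invariant functions to prescribe the laws of rescaled ergodic averages on widely separated intervals of time. The difficulty in Theorem A is to control \emph{all} times with a \emph{positive} function.

The only earlier proof that we know is that of \cite{AW}. It builds an odometer adapted to $Y$ by cutting and stacking, and steers the averages of arrays of blocks through several nested inductions. This is done first for finitely supported laws with rational weights, and then in general by approximation. Finally the odometer is realized as a factor of a transformation induced by $T$. None of these steps is needed here. In particular, we never correct the early terms of the series: they are simply outnumbered by the later ones.

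We keep one idea from \cite{AW} (Basic Lemma I and Example 1 there), which is to raise long-term averages by tall, rare spikes that short sums do not meet. The rate $n\log_2n$ arises as it does in Feller's weak law for the St.~Petersburg game \cite[X.4]{F}. Reducing a hitting time modulo an integer comes from the usual proof of Rokhlin's lemma. The minimum in the interpolation lemma is McShane's formula for Lipschitz extension \cite{M}. The passage from ordinary to strong convergence is the usual argument for Eagleson's theorem \cite{E}.

\subsection*{Lower tails}
A small perturbation of the series gives an estimate valid at finite times.

\begin{thmB}
The function $f$ in Theorem A can be chosen so that, for each $r>0$ and all sufficiently large $n$,
\[
P\big(S_nf\le x\,b(n)\big)\le\Prob(Y\le x)\qquad\forall\ x\in(0,r].
\tag{$\diamondsuit$}
\]
\end{thmB}

Taking $T$ to be the dyadic odometer gives \cite[Theorem 1]{AW}.

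\subsection*{Distributional limits in infinite ergodic theory}
As in \cite{AW}, these results can be inverted. The outcome contains \cite[Theorem 3]{AW}, on which the examples concerning $\alpha$-rational ergodicity in \cite[\S6]{AW} are based. Let $a:=b^{-1}$. Since $a(t)\sim t/\log_2t$, this function is $1$-regularly varying.

\begin{thmC}
For every random variable $Y$ with values in $\R_+$ there is a conservative, ergodic, measure preserving transformation $(X,\mathcal B,m,R)$ such that
\[
\frac1{a(n)}\sum_{i=1}^nF\circ R^i\dto Y\int_XF\,dm\qquad\forall\ F\in L^1(m)_+ .
\]
Moreover, there is a set $\Omega\in\mathcal B$ with $m(\Omega)=1$ such that, for all sufficiently large $n$,
\[
m\Big(\Omega\cap\Big[\sum_{i=1}^n1_\Omega\circ R^i\ge x\,a(n)\Big]\Big)\le\Prob(Y\ge x)\qquad\forall\ x\ge1 .
\tag{$\spadesuit$}
\]
\end{thmC}

\subsection*{Plan of the paper}
The functions $u_j$ and $U_j$ are constructed in \S2, and Theorem A is proved in \S3. These two sections use nothing from ergodic theory beyond the mean ergodic theorem. Theorem B and centered sums are treated in \S4, and Theorem C in \S5.

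\section*{\S2 The hitting time constructions}

Fix a non-atomic {\tt EPPT} $(\Omega,\mathcal F,P,T)$. Relations between functions on $\Omega$ are understood almost everywhere. If $P(A)>0$, the \emph{hitting time}
\[
\tau_A(x):=\min\{i\ge0:\ T^ix\in A\}
\]
is finite by ergodicity, and $\tau_A\circ T=\tau_A-1$ off $A$.

\begin{spike}
For each $j\ge1$ there is a measurable $u_j\ge0$ with
\[
E(u_j)=1,\qquad P(u_j\ne0)\le2^{1-j},\qquad |S_nu_j-n|\le2^j\quad\forall\ n\ge1 .
\]
\end{spike}

\begin{proof}
Take $A$ with $0<P(A)\le2^{-j}$, let $\rho\in\{0,\dots,2^j-1\}$ be the residue of $\tau_A$ modulo $2^j$, and put
\[
u_j:=1+\rho\circ T-\rho .
\]
Then $E(u_j)=1$, and the bound on $S_nu_j$ follows by telescoping. On $A$ we have $\rho=0$, so $u_j\ge1$. Off $A$, the function $u_j$ equals $0$ where $\rho>0$ and $2^j$ where $\rho=0$. Hence $u_j\ge0$, and by Markov's inequality
\[
P(u_j\neq0)\le P(A)+P(u_j=2^j)\le2^{1-j}.\qedhere
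\]
\end{proof}

Call a function \emph{uniform} if it is uniformly distributed on $(0,1)$. If $W$ has a continuous distribution function $F$, then its \emph{rank} $F(W)$ is uniform. Set
\[
d(W):=P(W\circ T\ne W)\qquad\text{and}\qquad J_k:=\{j\in\N:\ \sqrt k<j\le k\}.
\]
Passing to the rank does not increase $d$.

\begin{interp}
There are uniform functions $U_1,U_2,\dots$ on $\Omega$ and numbers $\delta_k\downarrow0$ such that
\[
d(U_j)\le2^{-j^2}\quad\forall\ j\ge1,\qquad |U_j-U_k|\le\delta_k\quad\forall\ j\in J_k .
\]
\end{interp}

\begin{proof}
First, there are uniform functions with $d$ as small as we please. Indeed, being non-atomic, $\Omega$ carries a uniform function $\xi$. Given $A$ of small positive measure, let $W(x):=\xi(T^{\tau_A(x)}x)$. Then $W\circ T=W$ off $A$, and $P(W=c)\le\sum_{i\ge0}P(\xi\circ T^i=c)=0$ for every $c$. So the rank $V$ of $W$ is uniform, with $d(V)\le P(A)$.

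Next we interpolate between such functions. Fix numbers $0\le t_j\uparrow\infty$ with $t_{j^2}-t_j\to0$, for instance $t_j=\log\log\log(j+15)$. For each integer $m\ge0$, only finitely many $j$ satisfy $|t_j-m|\le1$. Choose a uniform $V_m$ with $d(V_m)\le\frac12\,2^{-j^2}$ for all these $j$, and put
\[
W_j:=\min_{m\ge0}\big(V_m+|t_j-m|\big).
\]
As $0\le V_m\le1$, the minimum is attained at $m=\lfloor t_j\rfloor$ or at $m=\lfloor t_j\rfloor+1$. It follows that $d(W_j)\le2^{-j^2}$, and that $P(W_j\in I)\le2|I|$ for every interval $I$. Thus the distribution function $F_j$ of $W_j$ is $2$-Lipschitz. Let $U_j:=F_j(W_j)$ be the rank of $W_j$.

With $s:=|t_j-t_k|$ we have $|W_j-W_k|\le s$. Hence $F_j(w)\le F_k(w+s)$ for all $w$, and
\[
U_j\le F_k(W_j+s)\le F_k(W_k+2s)\le U_k+4s .
\]
By symmetry $|U_j-U_k|\le4s$. If $j\in J_k$ then $j\le k<j^2$, so we may take $\delta_k:=4\sup_{j>\sqrt k}\,(t_{j^2}-t_j)$.
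\end{proof}

\section*{\S3 Proof of Theorem A}

\subsection*{Time scales}
Given $n$, let $k=k(n)$ be the least positive integer with $2^k\ge n\sqrt k$. Then
\[
n\sqrt k\le2^k\le2n\sqrt k ,
\]
so $k\sim\log_2n$ and $nk\sim b(n)$. Consider the exceptional sets
\begin{align*}
C_n&:=[\,S_nu_j\ne0\ \text{for some }j>k\,],\\
D_n&:=[\,U_j\circ T^i\ne U_j\ \text{for some }j\in J_k,\ 0\le i<n\,].
\end{align*}
The two lemmas give
\begin{gather}
P(C_n)\le n\sum_{j>k}2^{1-j}=2n2^{-k}\le2/\sqrt k,\label{eq:C}\\
P(D_n)\le n\sum_{j>\sqrt k}2^{-j^2}\le n2^{-k}\le1/\sqrt k,\label{eq:D}\\
\Big|\sum_{j\in J_k}S_nu_j-nk\Big|\le n\sqrt k+2^{k+1}\le5n\sqrt k.\label{eq:w}
\end{gather}

\subsection*{Averaging}
The \emph{quantile function} of a real random variable $Y$ is
\[
\Phi(v):=\min\{y:\ \Prob(Y\le y)\ge v\}\qquad(0<v<1).
\]
It is non-decreasing, and $\Phi(U)$ has the law of $Y$ whenever $U$ is uniform.

\begin{aver}
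Let $\phi_j:(0,1)\to[-\sqrt j,\sqrt j\,]$ be non-decreasing functions converging a.e.\ to $\Phi$. Then $h:=\sum_{j\ge1}\phi_j(U_j)\,u_j$ is a.e.\ a finite sum, and
\[
\frac{S_nh}{b(n)}\dto Y .
\]
\end{aver}

\begin{proof}
The sum is finite by the Borel--Cantelli lemma. Write $g_j:=\phi_j(U_j)$ and $Y_k:=\Phi(U_k)$. Each $Y_k$ has the law of $Y$.

\step1 \emph{$\Delta_k:=\max_{j\in J_k}|g_j-Y_k|$ tends to $0$ in probability.}

We have $\Delta_k\le\omega_k(U_k)$, where
\[
\omega_k(v):=\sup\{|\phi_j(w)-\Phi(v)|:\ j\in J_k,\ w\in(0,1),\ |w-v|\le\delta_k\}.
\]
If $v'<v<v''$ and $\phi_j\to\Phi$ at $v'$ and $v''$, then monotonicity gives $\limsup_k\omega_k(v)\le\Phi(v'')-\Phi(v')$. So $\omega_k\to0$ at every continuity point of $\Phi$, and hence in Lebesgue measure. The claim follows because $U_k$ is uniform.

\step2 \emph{With $k=k(n)$, the difference $\frac{S_nh}{nk}-Y_k$ tends to $0$ in probability.}

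Split $S_nh=\sum_jS_n(g_ju_j)$ into three ranges. The terms with $j>k$ vanish off $C_n$. The terms with $j\le\sqrt k$ have total $L^1$ norm at most
\[
n\sum_{j\le\sqrt k}\sqrt j\le nk^{3/4}=o(nk).
\]
For $j\in J_k$ we have $S_n(g_ju_j)=g_jS_nu_j$ off $D_n$. Since $S_nu_j\ge0$, it follows from \eqref{eq:w} that
\[
\Big|\frac1{nk}\sum_{j\in J_k}g_jS_nu_j-Y_k\Big|\le6\Delta_k+\frac{5|Y_k|}{\sqrt k}.
\]
Now use \P1, \eqref{eq:C} and \eqref{eq:D}.

As $nk\sim b(n)$, this proves convergence in law with respect to $P$.

\step3 \emph{The convergence is strong.}

Convergence in probability passes from $P$ to any probability $Q\ll P$. So it suffices to show that, for bounded continuous $\psi$ and $\psi_k:=\psi(Y_k)$,
\[
E(p\,\psi_k)\longrightarrow E(p)\,E(\psi(Y))\qquad\forall\ p\in L^1(P).
\]
The functions $p$ with this property form a closed subspace containing the constants. It also contains $q\circ T-q$ for each bounded $q$, because
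\[
|E((q\circ T-q)\psi_k)|=|E((q\circ T)(\psi_k-\psi_k\circ T))|\le2\|q\|_\infty\|\psi\|_\infty\,d(U_k).
\]
By the mean ergodic theorem, the constants and these coboundaries span a dense subspace of $L^1(P)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply the averaging lemma with $\phi_j:=\Phi\wedge\sqrt j$. Then $h\ge0$, so $f:=1+\lfloor h\rfloor$ takes values in $\N$. Since $0\le S_nf-S_nh\le n=o(b(n))$, we obtain ($\clubsuit$).
\end{proof}

\section*{\S4 Lower tails and centered sums}

Both results of this section come from other choices of $\phi_j$.

\begin{proof}[Proof of Theorem B]
Set $\Phi(v):=\infty$ for $v\ge1$. Then for all $v>0$ and $x\in\R$,
\begin{equation}\label{eq:q}
\Phi(v)\le x\ \Longrightarrow\ v\le\Prob(Y\le x).
\end{equation}
Let $\eta_j:=\delta_j+j^{-1/4}$, so that $\eta_j\downarrow0$, and take
\[
\phi_j(v):=\big(\Phi(v+\eta_j)+\eta_j\big)\wedge\sqrt j .
\]
These functions converge to $\Phi$ at its continuity points in $(0,1)$. As before, $f:=1+\lfloor h\rfloor$ satisfies ($\clubsuit$).

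Given a large $n$, let $k=k(n)$ and put
\[
U^*:=\min\{U_j\circ T^i:\ j\in J_k,\ 0\le i<n\},\qquad G:=\Phi(U^*+\eta_k).
\]
We claim that $P(U^*+\eta_k\le v)\le v$ for all $v\ge0$. For $v<\eta_k$ the event is empty. For $v\ge\eta_k$, we use that $U^*\ge U_k-\delta_k$ off $D_n$: by \eqref{eq:D}, the probability is at most $k^{-1/2}+(v-\eta_k+\delta_k)\le v$. The claim and \eqref{eq:q} give
\begin{equation}\label{eq:G}
P(G\le x)\le\Prob(Y\le x)\qquad\forall\ x>0 .
\end{equation}

For $j\in J_k$ and $0\le i<n$ we have $\phi_j(U_j\circ T^i)\ge(G+k^{-1/4})\wedge k^{1/4}$. All terms of $h$ are non-negative, so \eqref{eq:w} yields
\[
S_nf\ge S_nh\ge nk\,(1-5k^{-1/2})\,\big((G+k^{-1/4})\wedge k^{1/4}\big).
\]
Now fix $r>0$. For all large $n$ we have $k>25$, $b(n)\le nk$, and
\[
\frac{x}{1-5k^{-1/2}}\le x+k^{-1/4}<k^{1/4}\qquad\forall\ x\in(0,r].
\]
For such $n$ and $x$, the inequality $S_nf\le xb(n)$ forces $G\le x$. So ($\diamondsuit$) follows from \eqref{eq:G}.
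\end{proof}

\begin{cent}
Let $(\Omega,\mathcal F,P,T)$ be a non-atomic {\tt EPPT} and let $Y$ be any real random variable. There are a measurable $f:\Omega\to\R_+$ and constants $c_n>0$ such that
\[
\frac{S_nf-c_n}{b(n)}\dto Y .
\]
\end{cent}

\begin{proof}
Let $h$ be given by the averaging lemma with $\phi_j:=(\Phi\wedge j^{1/4})\vee(-j^{1/4})$. Put
\[
h_0:=\sum_{j\ge1}j^{1/4}u_j,\qquad f:=1+h_0+h\ge1,\qquad c_n:=n+n\sum_{j\le k(n)}j^{1/4}.
\]
Off $C_n$, the spike lemma gives
\[
|S_nf-c_n-S_nh|\le\sum_{j\le k}j^{1/4}2^j\le k^{1/4}2^{k+1}\le4nk^{3/4}=o(b(n)),
\]
and $P(C_n)\to0$ by \eqref{eq:C}.
\end{proof}

\section*{\S5 The examples in infinite ergodic theory}

The deduction below is the inversion argument of \cite{A81}, used for the same purpose in \cite[\S6]{AW}. It needs two classical facts, both found in \cite{A97}.
\begin{itemize}
\item \emph{Kakutani's skyscraper.} Let $(\Omega,\mathcal F,P,T)$ be an invertible {\tt EPPT} and let $f:\Omega\to\N$ be measurable. Equip
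\[
X:=\{(z,l)\in\Omega\times\mathbb Z:\ 0\le l<f(z)\}
\]
with the restriction $m$ of $P\times(\text{counting measure})$. Let $R(z,l):=(z,l+1)$ if $l+1<f(z)$, and $R(z,l):=(Tz,0)$ otherwise. Then $R$ is conservative, ergodic and preserves $m$.
\item \emph{Hopf's ratio theorem.} Identify $\Omega$ with $\Omega\times\{0\}$ and set $N_n:=\sum_{i=1}^n1_\Omega\circ R^i$. Then $\frac1{N_n}\sum_{i=1}^nF\circ R^i\to\int_XF\,dm$ a.e.\ for every $F\in L^1(m)$.
\end{itemize}

\begin{proof}[Proof of Theorem C]
Let $T$ be the dyadic odometer, let $f$ be given by Theorem B for the random variable $1/Y$, and form the skyscraper. A point of $\Omega$ makes its $\ell$-th return to $\Omega$ at time $S_\ell f$. Therefore, for $x>0$ and $\ell:=\lceil xa(n)\rceil$,
\begin{equation}\label{eq:inv}
\Omega\cap[N_n\ge xa(n)]=[S_\ell f\le n].
\end{equation}
By regular variation, $n/b(\ell)\to1/x$. So if $Q\ll P$ is a probability on $\Omega$ and $x$ is not an atom of $Y$, then ($\clubsuit$) gives
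\[
Q(N_n\ge xa(n))\longrightarrow\Prob(1/Y\le1/x)=\Prob(Y\ge x).
\]
Any probability on $X$ which is absolutely continuous with respect to $m$ projects to such a $Q$, and $|N_n(z,l)-N_n(z,0)|\le l$. Hence $N_n/a(n)\xrightarrow{\mathfrak d}Y$ on $X$. Hopf's theorem now gives the first assertion.

Finally let $x\ge1$. Since $b(t)/t$ increases, $b(\ell)\ge b(xa(n))\ge xn$. Also $\ell\ge a(n)$, so ($\diamondsuit$) with $r=1$ applies at time $\ell$ once $n$ is large, uniformly in $x$. By \eqref{eq:inv},
\[
m(\Omega\cap[N_n\ge xa(n)])\le P\big(S_\ell f\le b(\ell)/x\big)\le\Prob(1/Y\le1/x),
\]
which is ($\spadesuit$).
\end{proof}

\end{document}
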